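\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{Polynomial potentials of arbitrary degree in the Griffiths--Simon class and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simon and Griffiths proved in 1973 that the measures $e^{-ax^4+bx^2}dx$ are limits of magnetizations of ferromagnetic Ising models. We consider the same problem in higher degree. For every even polynomial $P$ of degree at least $6$ with positive leading coefficient, we show that there is a finite number $b_P$ such that $e^{-P(x)+bx^2}dx$ is such a limit if and only if $b\ge b_P$. For large $b$, nearest-neighbour chains suffice. The proof writes the Laplace transform as $h(s)+h(-s)$ and obtains the couplings from the quotient $h(-s)/h(s)$. As an application, the four-dimensional triviality theorem of Aizenman and Duminil-Copin holds for deep double wells of every degree, in particular for strongly coupled $\varphi^6$.
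\end{abstract}

\section{Motivation and notation}

Many theorems on lattice fields are proved by reduction to the Ising model. Let us recall how. A probability measure on $\mathbb R$ is \emph{of Ising type} if it is the law of $\sum_i\mu_i\sigma_i$, where $\mu_i\ge0$ and $\sigma\in\{\pm1\}^N$ has probability proportional to $\exp(\sum J_{ij}\sigma_i\sigma_j)$, with $J_{ij}\ge0$. The \emph{Griffiths--Simon class} consists of the weak limits $\rho$ of such measures for which $\int e^{|x|^\alpha}d\rho<\infty$ for some $\alpha>2$; see \cite{Gr,SG} and \cite[\S2]{ADC}. A ferromagnet with single-site measure in this class inherits the Lee--Yang theorem and the inequalities given by random currents. This is the route to the triviality theorems of \cite{Ai,ADC,Pa}.

Let $P$ be an even real polynomial of degree $2n\ge4$ with positive leading coefficient, and put
\[
d\rho_b(x)=\mathrm{const}\cdot e^{-P(x)+bx^2}\,dx,\qquad b\in\mathbb R .
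\]
For $2n=4$, Simon and Griffiths \cite{SG} obtained every $\rho_b$ from the critical window of the Curie--Weiss model. That window only produces quartic potentials. For $2n\ge6$, a theorem of Newman \cite{Ne76} shows that $\rho_b$ lacks the Lee--Yang property for some $b$. The positive question, whether higher degrees can be reached at all, has remained: to our knowledge, no measure $\rho_b$ with $2n\ge6$ was known to be in the class. We prove that \emph{for every $P$, the measure $\rho_b$ is in the Griffiths--Simon class as soon as $b$ is large enough}.

We use very simple ferromagnets. A \emph{chain} is a measure of Ising type in which the $\mu_i$ are equal and only the couplings $J_{i,i+1}$ are present. Conditioning on the last spin puts its Laplace transform in the form
\[
Z(s)=h(s)+h(-s),\qquad |h(-s)|\le|h(s)|\quad(\Re s\ge0),
\]
familiar from the Hermite--Biehler theorem \cite[Lecture 27]{Le}. We go in the other direction. From a decomposition of the Laplace transform of $\rho_b$, the Szeg\H o recursion produces a sequence of real numbers, and these define a chain if they are positive. Two different arguments give the sign. Along one part of the chain the numbers are very small, and we compute them from the quotient $h(-s)/h(s)$. Along the rest we compare them with a totally positive model.

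We write $f\asymp g$ when $f/g$ lies between two positive constants. If a function is holomorphic and bounded for $\Re s>0$, its \emph{kernel} is the tempered distribution $K$, supported in $[0,\infty)$, whose Laplace transform $\int K(y)e^{-sy}dy$ is that function.

The paper is arranged as follows. In \S\ref{opuc} we collect four lemmas on orthogonal polynomials. In \S\ref{main} we prove a criterion on $h(s)$ and state the theorem on polynomial potentials. The hypotheses of the criterion are verified in \S\S\ref{saddle}--\ref{endproof}, with the help of some elementary inequalities proved in the appendix. Lattice fields are considered in \S\ref{fields}.

\section{Chains and orthogonal polynomials}\label{opuc}

Let $w$ be a continuous positive weight on the unit circle, even in $\theta=\arg z$. Let $\Phi_k$ be its monic orthogonal polynomials, $\Phi_k^*(z)=z^k\Phi_k(1/z)$, and $\alpha_k=\alpha_k(w)=\Phi_k(0)$. For $k\ge1$ we have $-1<\alpha_k<1$ and
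\begin{equation}\label{szego}
\Phi_k=z\Phi_{k-1}+\alpha_k\Phi_{k-1}^*,\qquad \Phi_k^*=\Phi_{k-1}^*+\alpha_kz\Phi_{k-1}.
\end{equation}
Moreover $|\Phi_k|\le|\Phi_k^*|$ in the unit disc; see \cite{Si}. The relation between \eqref{szego} and Ising chains is due to Damanik, Munger and Yessen \cite{DMY}. We need the following form of it.

\begin{lemma}\label{chain}
If $\alpha_1,\dots,\alpha_N\in(0,1)$ and $\delta>0$, then
\[
Z_N(s)=e^{N\delta s/2}\,\frac{(\Phi_N^*+\Phi_N)(e^{-\delta s})}{2\Phi_N(1)}
\]
is the Laplace transform of a chain.
\end{lemma}

\begin{proof}
By \eqref{szego}, $Z_N(s)=\frac12(1,1)M_N\cdots M_1(1,1)^T$, where
\begin{equation}\label{transfer}
M_k=\frac1{1+\alpha_k}\begin{pmatrix}1&\alpha_k\\ \alpha_k&1\end{pmatrix}
\begin{pmatrix}e^{\delta s/2}&0\\0&e^{-\delta s/2}\end{pmatrix}.
\end{equation}
This is the transfer matrix formula for $\mu_i=\delta/2$ and $J_{k,k+1}=-\frac12\log\alpha_k$.
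\end{proof}

The next lemma provides the model.

\begin{lemma}\label{model}
Let $w=\prod_{j=1}^M|1-q_jz|^2$, with distinct $q_j\in(0,1)$. Then $\alpha_1\ge\alpha_2\ge\cdots>0$.
\end{lemma}

\begin{proof}
Let $x_1>\dots>x_{2M}$ be the numbers $q_j^{\pm1}$ and $e_l$ their elementary symmetric functions. The Fourier coefficients of $w$ are proportional to $(-1)^le_{M+l}$. Put $T_{k,l}=\det(e_{l+i-j})_{1\le i,j\le k}$ and $T_{0,l}=1$. For $0\le l\le2M$ this is the Schur function $s_{(k^l)}(x)$. So it is positive, and asymptotic to $c_l(x_1\cdots x_l)^k$, with $c_l>0$, as $k\to\infty$. Heine's formula gives
\[
\alpha_k=T_{k,M+1}/T_{k,M}=T_{k,M-1}/T_{k,M}>0 .
\]
Let $\Delta_k,\Delta_l$ denote centred second differences. Set $u=-\Delta_k\log T$ for $k\ge1$, $0\le l\le 2M$, and $v=-\Delta_l\log T$ for $k\ge0$, $0<l<2M$. Then $\alpha_k^2=e^{-v_{k,M}}$ and $u_{k,0}=u_{k,2M}=v_{0,l}=0$. For $k\ge1$ and $0<l<2M$, the Desnanot--Jacobi identity reads $e^{-u}+e^{-v}=1$. In this range, therefore,
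\[
U_{k,l}=u_{k+1,l}-u_{k,l}\quad\text{and}\quad U'_{k,l}=v_{k,l}-v_{k+1,l}
\]
have the same sign. They also satisfy $\Delta_lU+\Delta_kU'=0$. It follows that their positive parts satisfy $\Delta_lU^++\Delta_kU'^+\ge0$.

Now $U'_{0,l}<0$, and $U'_{k,l}\to\log(x_{l+1}/x_l)<0$ as $k\to\infty$. Summing over $k\ge1$, we find that the finite sum $\sum_kU^+_{k,l}$ is convex in $l$. It is nonnegative and vanishes at $l=0$ and $l=2M$, so it is zero. Hence $v_{k,M}$ is nondecreasing in $k$.
\end{proof}

\begin{lemma}\label{perturb}
For $0<\kappa<1$ there is $A=A(\kappa)\ge1$ with the following property. Suppose that $\alpha_k(w)\ge0$ for all $k$. Let $g$ be real, even and continuous, with
\[
|g(\theta)|\le\eta\,(1+|\theta|/\mu)^{-1-\kappa}\quad(|\theta|\le\pi),
\]
where $0<\mu\le1$ and $\eta\le1/(8A)$. Then $|\alpha_k(we^g)-\alpha_k(w)|\le A\eta\mu$ for all $k$.
\end{lemma}

\begin{proof}
Consider the weights $we^{ug}$, $0\le u\le1$, and let $\nu_j$ be the probability measure proportional to $|\Phi_j|^2we^{ug}d\theta$. The derivative $\partial_u\Phi_k$ is the orthogonal projection of $-g\Phi_k$ on the polynomials of degree less than $k$. The reproducing kernel of that space at $0$ is $\Phi_{k-1}^*/\|\Phi_{k-1}\|^2$, and $\|\Phi_k\|\le\|\Phi_{k-1}\|$. Hence
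\begin{equation}\label{deriv}
|\partial_u\alpha_k|\le\sup_j\int|g|\,d\nu_j .
\end{equation}

By Khrushchev's formula (\cite{Kh}, \cite[\S9.2]{Si}), the Poisson integral of $\nu_j$ at $r\in(0,1)$ is $(1-rf_1f_2)/(1+rf_1f_2)$. Here $f_1=\Phi_j(r)/\Phi_j^*(r)$, and $f_2$ is the value at $r$ of the Schur function with parameters $\alpha_{j+1},\alpha_{j+2},\dots$. Both are obtained by composing the maps $x\mapsto(\alpha_k+rx)/(1+\alpha_krx)$, starting from $1$ for $f_1$, and starting from $0$ and passing to the limit for $f_2$.

Suppose that all $\alpha_k\ge-\mu/4$. For $r\le1-\mu/2$ these maps preserve $[-\frac12,1]$, so the Poisson integral is at most $3$. Thus $\nu_j([-a,a])\le Ca$ for $a\ge\mu$, and a dyadic summation bounds \eqref{deriv} by $A\eta\mu\le\mu/8$. In any case \eqref{deriv} shows that the $\alpha_k$ are equicontinuous in $u$. So the supposition, true at $u=0$, remains true up to $u=1$.
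\end{proof}

The last lemma comes from the scattering equations of Geronimo and Case \cite{GC}.

\begin{lemma}\label{hankel}
Let $w=|D|^2$, where $D^{\pm1}\in H^\infty$ have real Taylor coefficients, and write $D/\overline D=\sum_{j\in\mathbb Z}\beta_jz^{-j}$. Suppose that $\Gamma_k=(\beta_{k+1+i+j})_{i,j\ge0}$ has norm at most $\frac12$, and put $B_k^2=\sum_{j>k}\beta_j^2$. Then
\[
|\alpha_k-\beta_k|\le2B_k^2,\qquad \|\Phi_k^*D/D(0)-1\|_{H^2}\le2B_k .
\]
\end{lemma}

\begin{proof}
Let $f=\Phi_k^*D/D(0)$ and $\vartheta=z^kD/\overline D$. The Fourier coefficients of $\Phi_k^*w$ with indices $1,\dots,k$ vanish. Dividing by $D(0)\overline D$, we obtain $X,X'\in H^2$, with real coefficients, such that
\[
f=\overline X+z\vartheta X',\qquad \Phi_kD/D(0)=\vartheta\overline f=\vartheta X+\overline{zX'} .
\]
Both functions are in $H^2$, and $f(0)=1$. Comparing coefficients gives $X=1-\Gamma_kX'$ and $X'=-\Gamma_kX$. Since $\|\Gamma_k1\|=B_k$, we deduce
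\[
\|X'\|\le\tfrac43B_k,\qquad\|X-1\|\le\tfrac23B_k,\qquad|X_0-1|\le\tfrac43B_k^2 .
\]
It remains to note that $\alpha_k=\beta_kX_0+\sum_{j\ge1}\beta_{k+j}X_j$ and $|\beta_k|\le1$.
\end{proof}

\section{Main result}\label{main}

We compare $h(s)$ with a function
\begin{equation}\label{G}
G(s)=C_0e^{Ls}\prod_{j\ge1}\frac{e^{s/a_j}}{1+s/a_j},\qquad 0<a_1<a_2<\cdots,\quad a_j\asymp j^{1/(1+\kappa)},
\end{equation}
where $C_0>0$, $L\in\mathbb R$ and $0<\kappa<1$. This is the Laplace transform of a P\'olya frequency function, and the continuous counterpart of Lemma \ref{model}. For $s=\ell+it$ and $0<\ell\le a/2$ we shall use
\begin{equation}\label{factor}
\log\Bigl|\frac{a+s}{a-s}\Bigr|=\operatorname{artanh}\frac{2a\ell}{a^2+\ell^2+t^2}
\le\frac{2\ell}a-\frac{2\ell t^2}{a(a^2+t^2)}+\frac{C\ell^3}{a^3}.
\end{equation}

\begin{theorem}\label{criterion}
Let $h(s)$ be entire and real on the real axis, and let $h(s)+h(-s)=\int e^{sx}d\rho(x)$ for a positive measure $\rho$. Let $G$ be as in \eqref{G}, and put
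\[
R(s)=\frac{h(s)}{G(s)},\qquad F(s)=\frac{h(-s)}{h(s)},\qquad F_0(s)=\frac{G(-s)}{G(s)} .
\]
Suppose that there are $\lambda,Y>0$, $0<\eta\le1/(16A)$ and $0<\ell\le a_1/2$ such that:
\begin{enumerate}[\upshape(i)]
\item $R$ and $1/R$ are bounded for $\Re s\ge0$, and for real $t$
\[
|\Re\log R(it)|\le\eta(1+|t|/\lambda)^{-1-\kappa},\qquad|\Im\log R(it)|\le\eta(1+|t|/\lambda)^{-1};
\]
\item $F$ is bounded for $\Re s\ge0$, its kernel $K$ is a continuous function on $(-\infty,Y]$, and
\[
K(y)\ge4\int_0^yK^2\quad(0\le y\le Y),\qquad K(Y)>8A\eta\lambda;
\]
\item $e^{2\ell Y}\int_{\mathbb R}|F_0(\ell+it)|^2dt\le\pi\ell/4$.
\end{enumerate}
Then $\rho/\rho(\mathbb R)$ is a weak limit of chains.
\end{theorem}

\begin{proof}
All the data are fixed, and $\delta\to0^+$. Put $M=\lfloor\delta^{-1/10}\rfloor$, $L_M=L+\sum_{j\le M}1/a_j$ and $N=\lfloor2L_M/\delta\rfloor$. Note that $L_M\to\infty$ and $N\delta^2\to0$. Define
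\[
D_0(z)=\prod_{j\le M}(1-e^{-\delta a_j}z),\qquad D(z)=D_0(z)\Big/R\Bigl(\frac2\delta\,\frac{1-z}{1+z}\Bigr).
\]
We use the notation of \S\ref{opuc} for $w=|D|^2$, with a superscript $0$ for $|D_0|^2$. At $z=e^{-i\delta t}$, $|t|<\pi/\delta$, the function $R$ is evaluated at $(2i/\delta)\tan(\delta t/2)$, whose modulus is at least $|t|$. So Lemmas \ref{model} and \ref{perturb}, with $\mu=\delta\lambda$, give
\begin{equation}\label{compare}
|\alpha_k-\alpha_k^0|\le2A\eta\lambda\delta\qquad(k\ge1).
\end{equation}

\emph{The coefficients $\beta_k$.} For $z=e^{-\delta s}$, set $F_\delta(s)=z^ND(z)/D(1/z)$ on the imaginary axis, and
\[
F_{0,\delta}(s)=z^N\frac{D_0(z)}{D_0(1/z)}=e^{-(N+M)\delta s}\prod_{j\le M}\frac{\sinh(\delta(a_j+s)/2)}{\sinh(\delta(a_j-s)/2)} .
\]
We take both to be zero for $|\Im s|>\pi/\delta$. They converge pointwise to $F$ and $F_0$. By (i), $|F_\delta-F_{0,\delta}|(it)\le2\eta(1+|t|/\lambda)^{-1}$, so this difference converges in $L^2(dt)$.

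By \eqref{factor}, $|F_{0,\delta}(\ell+it)|\le C\exp(-c|t|^\kappa)$ for $|t|\le a_M$. This modulus decreases with $|t|$, so it is $o(\delta)$ for $|t|\ge a_M$. Hence $F_{0,\delta}\to F_0$ in $L^2$ on the line $\Re s=\ell$.

Let $K_\delta(y)=\beta_{N-j}/\delta$ for $j\delta\le y<(j+1)\delta$, and define $K_\delta^0$ likewise. Since $F_0$ is bounded for $0\le\Re s\le\ell$, its inverse transforms on the two lines are the same function $K^0$. Plancherel's theorem shows that $e^{-\ell y}K_\delta^0\to e^{-\ell y}K^0$ and $K_\delta-K_\delta^0\to K-K^0$ in $L^2(\mathbb R)$. Thus
\begin{equation}\label{L2}
K_\delta\to K\quad\text{in }L^2(-\infty,Y).
\end{equation}
By (iii) and the Cauchy--Schwarz inequality, we also have, for $k\ge N-Y/\delta$,
\[
\|\Gamma_k\|\le\int_{-\infty}^Y|K_\delta^0|+\sup_t|F_\delta-F_{0,\delta}|(it)\le\tfrac14+o(1)+2\eta\le\tfrac12 .
\]

\emph{The signs.} For $y=(N-k)\delta\in[0,Y]$, Lemma \ref{hankel} gives
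\[
\alpha_k/\delta\ge K_\delta(y)-2\int_{-\infty}^yK_\delta^2 .
\]
By \eqref{L2} and (ii), the right side converges in $L^1(0,Y)$ to a function which is at least $K/2\ge0$. Consequently the sum of the negative parts of these $\alpha_k$ tends to $0$, and one of them, say $\alpha_{k_1}$, exceeds $4A\eta\lambda\delta$. For $k\le k_1$, Lemma \ref{model} and \eqref{compare} give $\alpha_k\ge\alpha_{k_1}-4A\eta\lambda\delta>0$. Therefore
\begin{equation}\label{neg}
\sum_{k\le N}\max(-\alpha_k,0)\to0 .
\end{equation}

\emph{The limit.} There are constants $c_\delta>0$ such that $c_\delta e^{N\delta s/2}D(0)/D(e^{-\delta s})\to h(s)$ uniformly on bounded subsets of $\Re s\ge0$. Put $h_\delta(s)=c_\delta e^{N\delta s/2}\Phi_N^*(e^{-\delta s})$. As $K$ vanishes for $y<0$, \eqref{L2} gives $B_N^2=o(\delta)$. By Lemma \ref{hankel},
\[
h_\delta(s)=h(s)+o\bigl((\Re s)^{-1/2}\bigr)
\]
on bounded subsets of $\Re s>0$. There we also have $|h_\delta(-s)|\le|h_\delta(s)|$. So the entire functions $h_\delta$ are bounded in $L^1_{\rm loc}(\mathbb C)$, and they converge to $h$ locally uniformly. Hence $Z_N(s)\to(h(s)+h(-s))/(2h(0))$.

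Finally, replace $\alpha_k$ by $\max(\alpha_k,\delta^2)$ in \eqref{transfer}. For imaginary $s$, the matrix $M_k$ has norm $(1+|\alpha_k|)/(1+\alpha_k)$ for the supremum norm. By \eqref{neg}, the replacement changes $Z_N(it)$ by $o(1)$. Lemma \ref{chain} and L\'evy's continuity theorem finish the proof.
\end{proof}

Our principal application is the following.

\begin{theorem}\label{poly}
Let $P$ be an even real polynomial of degree $2n\ge6$ with positive leading coefficient.
\begin{enumerate}[\upshape(1)]
\item For all sufficiently large $b$, the measure $\rho_b$ is a weak limit of chains.
\item There is $b_P\in\mathbb R$ such that $\rho_b$ belongs to the Griffiths--Simon class if and only if $b\ge b_P$.
\end{enumerate}
\end{theorem}

Part (1) occupies \S\S\ref{saddle}--\ref{endproof}, and part (2) is deduced in \S\ref{fields}. For large $b$, the positive minimum point $x_b$ of $P(x)-bx^2$ tends to infinity. Dividing the variable by $x_b$ turns $\rho_b$ into a multiple of $e^{-\lambda V(x)}dx$, where $\lambda\asymp x_b^{2n}$ and
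\begin{equation}\label{V}
V(x)=\frac{x^{2n}}{2n}-\frac{x^2}2+\sum_{j=1}^{n-1}\eps_jx^{2j},\qquad V'(1)=0,
\end{equation}
with $\eps=\max|\eps_j|=O(x_b^{-2})$. We treat \eqref{V} for all small $\eps$ and large $\lambda$. From now on $\kappa=1/(2n-1)$, and constants depend only on $n$ unless otherwise indicated.

\section{Saddle points of a deep double well}\label{saddle}

\begin{lemma}\label{inverse}
The branch $m(u)$ of the inverse of $V'$ with $m(0)=1$ is holomorphic in $\mathbb C\setminus(-\infty,-a_*]$, for some $a_*\asymp1$. It has a square-root branch point at $-a_*$ and continues analytically across the rest of the slit. At infinity it has a convergent expansion $u^\kappa(1+O(u^{-2\kappa}))$. Uniformly in $\eps$,
\[
\Im m(-a+i0)\asymp\min\bigl((a-a_*)^{1/2},a^\kappa\bigr)\qquad(a>a_*),
\]
and $|\arg V''(m(u))|\le\frac\pi2-c$ for $\Re u\ge0$.
\end{lemma}

\begin{proof}
First let $\eps=0$, and consider
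\[
\Omega=\bigl\{re^{i\theta}:\ |\theta|<\kappa\pi,\ r^{2n-2}>\sin\theta/\sin((2n-1)\theta)\bigr\}.
\]
The zeros of $V''$ satisfy $r^{2n-2}=\kappa$. So the only one in $\overline\Omega$ is the real boundary point, and it is simple. On the upper half of $\Omega$ we have $\Im V'>0$, and $V'$ is real on the boundary of that half. Hence $V'$ maps it conformally onto the upper half-plane, and maps $\Omega$ onto the slit plane. The two boundary arcs of $\Omega$ meet no other critical point, and the perturbation in \eqref{V} is of lower order at infinity. This description therefore persists for small $\eps$, and it gives all the assertions except the last.

For $\eps=0$, $u>0$ and $m=m(iu)$, the equation $m^{2n-1}=m+iu$ gives $0<\arg m<\kappa\pi/2$. Thus $V''(m)=2n-2+(2n-1)iu/m$ has positive real part. Its argument tends to $(1-\kappa)\pi/2$ as $u\to\infty$. Compactness gives the last bound on the imaginary axis, also for small $\eps$, and the maximum principle extends it to the half-plane.
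\end{proof}

We separate the two wells with the entire function
\[
\chi(x)=\sqrt{\lambda/\pi}\int_{-\infty}^xe^{-\lambda v^2}dv .
\]
It satisfies $\chi(x)+\chi(-x)=1$, and integration along a horizontal line gives
\begin{equation}\label{chi}
|\chi(x)-\mathbf 1_{\Re x>0}|\le e^{-\lambda\Re x^2}.
\end{equation}
Let $\mathcal C$ be a contour from $\infty e^{-i\pi/2n}$ to $\infty e^{i\pi/2n}$ which follows these two rays outside a bounded set. Define
\[
h_1(s)=\int_{\mathbb R}\chi(x)e^{sx-\lambda V(x)}dx,\qquad
Q(s)=\frac\lambda{2\pi i}\int_{\mathcal C}V''(\zeta)e^{\lambda V(\zeta)-s\zeta}d\zeta .
\]
These entire functions are $O(\exp(C_\lambda|s|^{1+\kappa}))$, and $h_1(s)+h_1(-s)=\int e^{sx-\lambda V(x)}dx$. With $m=m(s/\lambda)$, put
\[
\Psi(s)=sm-\lambda V(m)-\tfrac12\log\bigl(\lambda V''(m)/2\pi\bigr).
\]

\begin{lemma}\label{laplace}
For $\Re s\ge0$, both $h_1(s)e^{-\Psi(s)}$ and $Q(s)e^{\Psi(s)}$ are equal to
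\[
1+O\bigl(\lambda^{-1}(1+|s|/\lambda)^{-1-\kappa}\bigr).
\]
In the same half-plane, $F_1(s)=h_1(-s)/h_1(s)$ satisfies $|F_1(s)|\le1$.
\end{lemma}

\begin{proof}
We use Laplace's method with large parameter $\lambda|m|^{2n}\asymp\lambda(1+|s|/\lambda)^{1+\kappa}$.

For $Q$, write $s=\lambda(u_0+iu)$ and deform $\mathcal C$ to the curve $\zeta=m(u_0+iv)$, $v\in\mathbb R$, which ends in the same valleys. On it $V''(\zeta)d\zeta=i\,dv$, and the derivative of the exponent with respect to $v$ is $-\lambda(v-u)/V''(\zeta)$. By Lemma \ref{inverse}, $\Re(1/V''(\zeta))\asymp(1+|u_0+iv|)^{\kappa-1}$. The estimate follows.

For $h_1$ and $s\ge0$ the ordinary real method applies. Let now $s=i\lambda u$ with $u\ge0$, and move the integration to the line $\Im x=\Im m$. We claim that on this line, with $\xi=\Re x$,
\begin{equation}\label{horizontal}
\Re V(x)-\Re V(m)\ge c|m|^{2n-2}(|\xi|-\Re m)^2,
\end{equation}
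and that the same holds for $\Re(V(x)+x^2)-\Re V(m)$, with $c|m|^2$ added on the right. Given the claim, \eqref{chi} replaces $\chi$ by $\mathbf 1_{\xi>0}$ with relative error $O(e^{-c\lambda|m|^2})$, and the saddle point $m$ gives the estimate.

We know that $\Re V''(m)\asymp|m|^{2n-2}$. Scale $x$ by $|m|$ and use compactness in $u\in[0,\infty]$. It then suffices to check strict inequalities away from $|\xi|=\Re m$, for $\eps=0$ and $\xi\ge0$.

If $|x|\ge|m|/2$, then $\theta=\arg x$ satisfies $\sin\theta\le2\sin(\kappa\pi/2)$, so $\theta<\min(\pi/4,3\kappa\pi/2)$. Here $\Re x^2>0$, and
\[
\partial_\xi\Re V=\xi\Bigl(|x|^{2n-2}\frac{\cos((2n-1)\theta)}{\cos\theta}-1\Bigr)
\]
has the sign of $\xi-\Re m$, because the first term in the bracket increases with $\xi$ wherever it is positive.

If $|x|\le|m|/2$, then $\Re V(x)$ and $\Re(V(x)+x^2)$ are at least $-|m|^2/8-4^{-n}|m|^{2n}/2n$. On the other hand,
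\[
-\Re V(m)=\Bigl(\frac12-\frac1{2n}\Bigr)\Re m^2+\frac{u\Im m}{2n}\ge\frac{|m|^2}4+\frac{u\Im m}{2n}.
\]
This is enough when $|m|^{2n-2}\le2$. Otherwise $m^{2n-1}=m+iu$ gives $u\ge|m|^{2n-1}/2$ and $\arg m\ge\kappa\pi/3$. Then $u\Im m\ge\kappa|m|^{2n}/2$, which is again enough. The claim is proved.

Since $1+\kappa<2$, the Phragm\'en--Lindel\"of principle in each quadrant extends the estimate for $h_1$ to $\Re s\ge0$. The same principle applies to the quotient $F_1$, as in \cite[\S3]{Ve}: we have $|F_1|=1$ on the imaginary axis and $0<F_1\le1$ on the positive axis.
\end{proof}

\section{Approximation by a P\'olya frequency function}

\begin{lemma}\label{PF}
There is a function $G$ of the form \eqref{G}, with $a_1\ge c\lambda$, such that $E=\Psi-\log G$ satisfies
\[
|E(s)|\le\frac{C\lambda^{-2/3}}{1+|s|/\lambda}\quad(\Re s\ge0),\qquad
|\Re E(it)|\le\frac{C\lambda^{-2/3}}{(1+|t|/\lambda)^{1+\kappa}} .
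\]
For $\ell=\lambda^{2/3}$ we have $\int|F_0(\ell+it)|^2dt\le C\ell e^{-4\ell}$.
\end{lemma}

\begin{proof}
For $a>a_*$ put
\[
\nu(a)=-\frac1\pi\Im\Psi(-\lambda a+i0)=\frac\lambda\pi\int_{a_*}^a\Im m(-v+i0)\,dv+\frac1{2\pi}\arg V''(m(-a+i0)).
\]
Cauchy's formula with two subtractions gives
\begin{equation}\label{cauchy}
\Psi(\lambda u)=\Psi(0)+\Psi'(0)\lambda u+\int_{a_*}^\infty\nu(a)\Bigl(\frac1{a+u}-\frac1a+\frac u{a^2}\Bigr)da ,
\end{equation}
where $\Psi'(0)=1+O(1/\lambda)$. By Lemma \ref{inverse}, $\nu(a)=\frac14+O(\lambda^{-1/2})$ for $a-a_*\le C/\lambda$. Beyond this range, $\nu'(a)\asymp\lambda\min((a-a_*)^{1/2},a^\kappa)$ and $|\nu''(a)|\le C\nu'(a)/(a-a_*)$.

Define $a_j$ by $\nu(a_j/\lambda)=j-\frac12$, and let $\tilde\nu=\lfloor\nu+\frac12\rfloor$. Then $a_1/\lambda-a_*\asymp\lambda^{-2/3}$. The function $x-\lfloor x+\frac12\rfloor$ has a bounded primitive, so integration by parts on $a\ge a_1/\lambda$ gives
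\[
T(a):=\int_a^\infty(\nu-\tilde\nu)=O(\lambda^{-2/3}a^{-\kappa})\qquad(a\ge a_*).
\]
With $\tilde\nu$ in place of $\nu$, the integral in \eqref{cauchy} becomes $\sum_j(s/a_j-\log(1+s/a_j))$, where $s=\lambda u$. Absorb the constant and linear terms into $C_0$ and $L$. We obtain $L=1+O(1/\lambda)$ and
\[
E(\lambda u)=\int_{a_*}^\infty\frac{\nu-\tilde\nu}{a+u}\,da=\frac{T(a_*)}{a_*+u}-\int_{a_*}^\infty\frac{T(a)}{(a+u)^2}\,da .
\]
The last integral is $O(\lambda^{-2/3}(1+|u|)^{-1-\kappa})$. For imaginary $u$, the real part of $1/(a_*+u)$ is $O((1+|u|)^{-2})$. This proves the bounds for $E$.

Finally, $\sum a_j^{-3}=O(\lambda^{-2})$, so \eqref{factor} gives, for real $u$,
\[
|F_0(\ell+i\lambda u)|\le C\exp\bigl(-2\ell-c\ell\min(u^2,|u|^\kappa)\bigr).
\]
Square and integrate, using $\lambda\ell^{-1/2}=\ell$.
\end{proof}

\section{The kernel between the two wells}

By Lemma \ref{laplace}, $Q(s)h_1(-s)$ is close to $F_1(s)$. Its kernel $K_1$ has an exact expression, which will let us find its sign even where it is exponentially small.

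\begin{lemma}\label{formula}
The kernel $K_1$ is a continuous function on $(-\infty,2)$, and for $0\le y<2$
\begin{equation}\label{K1}
K_1(y)=\frac\lambda{2\pi i}\int_{\mathcal C}V''(\zeta)\,\chi(y-\zeta)\,e^{\lambda(V(\zeta)-V(y-\zeta))}d\zeta .
\end{equation}
\end{lemma}

\begin{proof}
In this proof $\lambda$ is fixed. Put $f=\chi e^{-\lambda V}$. For small $\theta>0$, Fubini's theorem and Fourier inversion give
\begin{equation}\label{theta}
\frac\lambda{2\pi i}\int_{\mathcal C}V''(\zeta)e^{\lambda V(\zeta)}f(y-\theta\zeta)\,d\zeta
=\frac1{2\pi}\int_{\mathbb R}Q(i\theta t)h_1(-it)e^{ity}dt .
\end{equation}
The left side is analytic for $|\theta|<1$. By Lemma \ref{laplace}, $\log|Q(it)|$ and $-\log|h_1(it)|$ are asymptotic to the same positive multiple of $|t|^{1+\kappa}$. Since the indicator of $Q$ is continuous, the right side is analytic near each $\theta\in(0,1)$. So \eqref{theta} holds on that whole interval.

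Let $\theta\to1$. The integrand on the right stays bounded, because $|Q(it)|\asymp1/|h_1(it)|\asymp1/|G(it)|$ and the last function increases with $|t|$. Hence the right side tends to $K_1$ as a distribution.

For $|\zeta|$ large on $\mathcal C$, $0\le y\le2$ and $\frac12\le\theta\le1$, the function $\Re V$ decreases along the segments from $\theta\zeta-y$ to $\theta\zeta$ and from $\theta\zeta$ to $\zeta$. Also $\Re(y-\theta\zeta)^2\ge c|\zeta|^2$. Thus
\begin{equation}\label{far}
\Re\bigl(V(\zeta)-V(y-\theta\zeta)-(y-\theta\zeta)^2\bigr)\le-c|\zeta|^2 .
\end{equation}
By \eqref{chi}, the left side of \eqref{theta} converges to the integral \eqref{K1}, which is smooth on $[0,2]$. At $y=0$ this integral vanishes, as one sees by closing $\mathcal C$ to the right. Finally, $K_1$ has no part supported at $0$, because $F_1(s)\to0$ as $s\to+\infty$.
\end{proof}

Write $x=y-\zeta$ and $W(\zeta)=V(\zeta)-V(x)$. For $1\le y<2$ we have $W'(y/2)\asymp-(2-y)$, and $W''(\zeta)\asymp\zeta-y/2$ on $(y/2,2]$. Also $W'(1)\le0\le W'(y)$. So $W'$ has a unique zero $\zeta_0\in[1,y]$. With $x_0=y-\zeta_0$ we have
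\[
x_0\asymp y-1,\qquad W''(\zeta_0)\asymp\zeta_0-x_0\asymp1-x_0\asymp(2-y)^{1/2}.
\]
The critical value $I(y)=W(\zeta_0)$ satisfies $I(1)=V(1)<0$, $I(2^-)=0$ and $I'(y)=-V'(x_0)\asymp(y-1)(2-y)^{1/2}$. We introduce the increasing function
\[
p(y)=\lambda^{1/2}(2-y)^{-1/4}e^{\lambda I(y)}\qquad(1\le y<2).
\]
The number $p_1=p(1)$ is exponentially small, and
\begin{equation}\label{profile}
p(y)\ge p_1e^{c\lambda(y-1)^2},\qquad -I(y)\asymp(2-y)^{3/2}.
\end{equation}

\begin{lemma}\label{size}
There is a constant $H_0$ such that, for large $\lambda$:
\begin{enumerate}[\upshape(a)]
\item $|K_1(y)|\le Cp_1y$ for $0\le y\le1$;
\item $K_1(y)\asymp p(y)$ for $1\le y\le2-H_0\lambda^{-2/3}$.
\end{enumerate}
Moreover, for each $\xi_0>0$ there is $c(\xi_0)>0$ such that, for $\lambda$ large in terms of $\xi_0$,
\begin{enumerate}[\upshape(a)]
\setcounter{enumi}{2}
\item $K_1(y)\ge c(\xi_0)p_1$ for $1-\xi_0\lambda^{-1/2}\le y\le1$.
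\end{enumerate}
\end{lemma}

\begin{proof}
For $y<1$ set $\zeta_0=1$, $x_0=y-1$ and $I(y)=V(1)$. In \eqref{K1}, take for $\mathcal C$ the vertical segment through $\zeta_0$ between the rays $\arg\zeta=\pm\pi/2n$, continued along those rays. By \eqref{chi}, the integrand is at most
\[
|V''(\zeta)|\bigl(\mathbf 1_{\Re x>0}\,e^{\lambda\Re W}+e^{\lambda\Re(W-x^2)}\bigr)
\]
in modulus. Both exponents are estimated in Lemma \ref{contour}.

For $y\le1$ only the second term is present, and $|K_1(y)|\le Cp_1e^{-c\lambda(1-y)^2}$. The same bound, multiplied by $\lambda$, holds for $K_1'$. Since $K_1(0)=0$, this gives (a).

For (b) and (c), it suffices to consider sequences with $\lambda\to\infty$ and $\lambda(2-y)^{3/2}\to\infty$, along which $V$ converges and $\sqrt\lambda(y-1)$ tends to some $\xi\in(-\infty,+\infty]$. By Lemma \ref{contour} the rays are negligible. On the segment put $\Im\zeta=v/\sqrt{\lambda W''(\zeta_0)}$. The integrand is $O(e^{\lambda I-cv^2})$, so dominated convergence applies.

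If $\xi=+\infty$, then $\chi(x)\to1$ and $\lambda(W-I)\to-v^2/2$ for each $v$. Hence
\[
K_1(y)\sim V''(\zeta_0)\Bigl(\frac\lambda{2\pi W''(\zeta_0)}\Bigr)^{1/2}e^{\lambda I}\asymp p(y).
\]

If $\xi$ is finite, let $c_1,c_2$ be the limits of $V''(1)$ and $-V''(0)$, so that $c_1+c_2>2$. Let $\mathcal N$ be the standard normal distribution function. The substitution $\zeta=1+v/\sqrt\lambda$ gives an integral over a vertical line:
\begin{align*}
\frac{K_1(y)}{p_1}&\to\frac{c_1}{2\pi i}\int e^{c_1v^2/2+c_2(\xi-v)^2/2}\,\mathcal N\bigl(\sqrt2(\xi-v)\bigr)\,dv\\
&=\frac{c_1}{\sqrt{2\pi(c_1+c_2)}}\exp\Bigl(\frac{c_1c_2\xi^2}{2(c_1+c_2)}\Bigr)\mathcal N(c_3\xi),
\end{align*}
with $c_3>0$. Here we moved the line to the saddle point and used $\mathbb E\,\mathcal N(a+irX)=\mathcal N(a/\sqrt{1-r^2})$, for $X$ standard normal and $r^2=2/(c_1+c_2)<1$. The limit is positive, which gives (c). For $\xi\ge0$, the exponential is the limit of $p(y)/p_1$, and $\frac12\le\mathcal N(c_3\xi)\le1$. This completes (b).
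\end{proof}

\section{Positivity of the kernel. End of the proof}\label{endproof}

Lemma \ref{size} leaves the sign undecided on most of $[0,1]$. We are free, however, to add an odd function to $h_1$. We use this freedom to move a little of the kernel from $[1,2]$ to $[0,1]$.

Let $Y=2-H\lambda^{-2/3}$, where the constant $H\ge H_0$ will be chosen below. By Lemma \ref{laplace} and Plancherel's theorem, the kernel of $1/(Qh_1)-1$ has $L^2$ norm $O(\lambda^{-1/2})$. Hence the kernel $K_2$ of $F_1$ is continuous on $(-\infty,2)$, and
\begin{equation}\label{K2}
|K_2(y)-K_1(y)|\le C\lambda^{-1/2}\max_{[0,y]}|K_1| .
\end{equation}
In particular $K_2=O(e^{-c\lambda})$ on $[0,\frac74]$. By \eqref{profile},
\begin{equation}\label{mass}
\int_1^Yp\le C\int_H^\infty v^{-1/4}e^{-cv^{3/2}}dv,
\end{equation}
so $\int_0^Y|K_2|\le C$.

Let $\Lambda$ be the tent function with support $[0,\frac32]$ and vertex $\Lambda(\frac12)=\frac12$. Define
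\[
\omega(y)=\Lambda(y)+\omega_0\max(1-y,0)\quad(y\ge0),\qquad
\omega(y)=\int_0^\infty K_2(v)\,\omega(v-y)\,dv\quad(y<0).
\]
Continuity at $0$ is a linear equation for the constant $\omega_0$, with a solution $\omega_0=O(e^{-c\lambda})$. Then $\omega$ is supported in $[-\frac32,\frac32]$, and $\omega'-\Lambda'$ has total variation $O(e^{-c\lambda})$. Writing $\hat\omega(s)=\int\omega(y)e^{-sy}dy$, we get
\[
\hat\omega(it)=\hat\Lambda(it)+O\bigl(e^{-c\lambda}/(1+t^2)\bigr)=O\bigl(1/(1+t^2)\bigr).
\]

The function $\Delta(s)=\hat\omega(s)-F_1(s)\hat\omega(-s)$ is the Laplace transform of
\[
d(y)=\omega(y)-\int K_2(v)\,\omega(v-y)\,dv ,
\]
which vanishes for $y\le0$ by construction. Since $\Delta(it)=O(1/(1+t^2))$, the function $d$ is continuous and bounded, and $|\Delta(s)|\le C$ for $\Re s\ge0$.

On $[0,\frac14]$ the last integral has Lipschitz constant $O(e^{-c\lambda})$, so $d(y)=y(1+O(e^{-c\lambda}))$ there. For $|t|\le\lambda^{2/3}$, Lemma \ref{laplace} gives $F_1(it)=e^{-2it}+O((1+|t|)/\lambda+|t|^3/\lambda^2)$. Fourier inversion then yields, for all $y$,
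\begin{equation}\label{d}
d(y)=\Lambda(y)-\Lambda(2-y)+O(\lambda^{-2/3}).
\end{equation}
The main term equals $\min(y,1-y)$ on $[0,1]$, and its modulus is at most $y-1$ on $[1,2]$.

Let $\gamma=\gamma_0\sqrt\lambda\,p_1$, with a small constant $\gamma_0>0$, and set
\[
h(s)=h_1(s)-\gamma\bigl(\hat\omega(s)h_1(s)-\hat\omega(-s)h_1(-s)\bigr)=h_1(s)\bigl(1-\gamma\Delta(s)\bigr).
\]
This function is entire, and $h(s)+h(-s)=\int e^{sx-\lambda V(x)}dx$. We check the hypotheses of Theorem \ref{criterion}. As $\gamma$ is exponentially small, Lemmas \ref{laplace} and \ref{PF} give (i) with $\eta=C\lambda^{-2/3}$. With $\ell=\lambda^{2/3}$, the left side of (iii) is at most $C\ell e^{-2H}$, so (iii) holds for large $H$.

For (ii), observe that
\[
F=F_1+\frac{\gamma\Delta(1+F_1)}{1-\gamma\Delta}
\]
is bounded for $\Re s\ge0$. Expanding the denominator, we see that its kernel $K$ is continuous on $(-\infty,Y]$, and that
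\[
|K(y)-K_2(y)-\gamma d(y)|\le C\gamma\Bigl(\gamma+\int_0^y|K_2|\Bigr)\max_{[0,y]}|d| .
\]
The right side is $O(\gamma ye^{-c\lambda})$ on $[0,\frac74]$, and $O(\gamma)=o(p(y))$ on $[\frac74,Y]$. We combine this with Lemma \ref{size}, \eqref{K2} and \eqref{d}, noting that $\gamma\lambda^{-2/3}=o(p_1)$.
\begin{enumerate}[a)]
\item On $[1,Y]$ we have $K=K_1+O(\gamma(y-1))+o(p)$, and $\gamma(y-1)\le C\gamma_0p(y)$ by \eqref{profile}. Fix $\gamma_0$ so small that $K\asymp p$ there. The constants do not depend on $H$.
\item On $[\frac14,1]$ we have $K=K_1+\gamma\min(y,1-y)+o(p_1)$. For a large constant $\xi_0$, Lemma \ref{size}(a) gives $K\ge p_1$ when $\sqrt\lambda(1-y)\ge\xi_0$. On the rest of the interval, Lemma \ref{size}(c) gives $K\ge cp_1$.
\item On $[0,\frac14]$ we have $K(y)=\gamma y(1+o(1))$.
\end{enumerate}
Thus $cp_1y\le K(y)\le C\gamma y$ on $[0,1]$. Since $\gamma^2=o(p_1)$, we get $4\int_0^yK^2\le K(y)$ there. On $[1,Y]$,
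\[
\int_0^yK^2\le C\gamma^2+Cp(y)\int_1^Yp\le\tfrac14K(y),
\]
by \eqref{mass}, once $H$ is a sufficiently large constant. With $H$ now fixed, \eqref{profile} gives $K(Y)\ge c\lambda^{2/3}$, whereas $\eta\lambda=C\lambda^{1/3}$. So (ii) holds for large $\lambda$, and Theorem \ref{poly}(1) is proved.\hfill$\square$

\medskip
\noindent\textbf{Remark.} In the range $|y-2|=O(\lambda^{-2/3})$, the relation between $K$ and the couplings ceases to be approximately linear. One expects a Painlev\'e II transition there, as in \cite{BDJ}. The monotonicity in Lemma \ref{model} makes it unnecessary to analyse this range, or anything beyond it.

\section{Lattice fields with polynomial potential}\label{fields}

To pass to the limit in interacting systems we need uniform integrability. It follows from the product representation used by Newman \cite{Ne75}.

\begin{lemma}\label{ui}
If measures $\nu_j$ of Ising type converge weakly to $\rho_b$, then $\sup_j\int e^{ax^2}d\nu_j<\infty$ for every $a>0$.
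\end{lemma}

\begin{proof}
By the Lee--Yang theorem, the Laplace transform of $\nu_j$ is $Z_j(s)=\prod_i(1+s^2/t_{j,i}^2)$, with $0<t_{j,1}\le t_{j,2}\le\cdots$. Its variance is $v_j=2\sum_it_{j,i}^{-2}$, and its fourth moment is at most $3v_j^2$. Tightness therefore bounds $v_j$. As $|Z_j(s)|\le e^{v_j|s|^2/2}$, the $Z_j$ converge locally uniformly to the Laplace transform of $\rho_b$.

That transform has order less than $2$, so its Hadamard product has no Gaussian factor. Given $\theta>0$, convergence of the zeros and of the variances then gives an $i_0$ such that $\sum_{i>i_0}t_{j,i}^{-2}\le\theta$ for large $j$. Hence $Z_j(s)\le C_\theta e^{2\theta s^2}$ for all $j$ and real $s$. It remains to integrate against $e^{-s^2/4a}$, with $\theta<1/(8a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}(2)]
Multiplying a measure of Ising type by $e^{ax^2}$, with $a>0$, only increases its couplings. By Lemma \ref{ui}, if $\rho_b$ is in the class, so is $\rho_{b+a}$. The set of such $b$ is closed, and it is nonempty by part (1).

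Suppose that it were all of $\mathbb R$. Then the Laplace transform of every $\rho_b$ would have only imaginary zeros. By Newman's theorem \cite[Theorem 1]{Ne76}, this forces
\[
e^{-P(x)}=Cx^{2k}e^{-\alpha x^4-\beta x^2}\prod_j(1+x^2/c_j^2)e^{-x^2/c_j^2}
\]
with real $c_j$. The left side has no complex zeros, so $\deg P\le4$, a contradiction.
\end{proof}

For a finite set of sites and couplings $J_{xy}\ge0$, consider the probability measure proportional to
\begin{equation}\label{field}
\exp\Bigl(\sum J_{xy}\varphi_x\varphi_y\Bigr)\prod_xd\rho_b(\varphi_x).
\end{equation}

\begin{corollary}\label{cor}
Let $P$ be as in Theorem \ref{poly}, and let $b\ge b_P$.
\begin{enumerate}[\upshape(1)]
\item The field \eqref{field} is a limit of block spins of ferromagnetic Ising models, with convergence of all moments and Laplace transforms. In particular, it satisfies the Lee--Yang theorem and the GHS and Lebowitz inequalities.
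\item Consider the critical nearest-neighbour model on $\mathbb Z^4$ with single-site measure $\rho_b$. Let $\Sigma_L$ be the variance of $\sum_{x\in[-L,L]^4}\varphi_x$. As $L\to\infty$, every subsequential limit of the variables
\[
\Sigma_L^{-1/2}\sum_xf(x/L)\varphi_x,\qquad f\in C_c(\mathbb R^4),
\]
is Gaussian.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{poly} and Lemma \ref{ui}. The conclusion of (2) holds for every single-site measure in the Griffiths--Simon class, by the theorem of Aizenman and Duminil-Copin \cite[\S7]{ADC}; see also \cite{Pa}.
\end{proof}

Some parts of Corollary \ref{cor}(1) were accessible without the Ising approximation. De Bruijn \cite{dB} located the zeros of the Laplace transform when the derivative of the potential has only imaginary zeros. Ellis, Monroe and Newman \cite{EMN} proved the GHS inequality when that derivative is convex on $[0,\infty)$. More recently, sharpness of the phase transition has been proved directly for polynomial potentials, by Panagiotis and Veitch \cite{PV} and by van Engelenburg, Heeney and Lis \cite{EHL}. The latter authors contrast their explicit hypothesis with membership in the Griffiths--Simon class, which is hard to verify. The four-dimensional argument of \cite{ADC,Pa} does rely on that membership. Theorem \ref{poly} supplies it in every degree, with no sign condition on the lower coefficients of $P$.

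Our proof does not give the value of $b_P$. The Laplace transform of $e^{-x^{2n}}$ has only imaginary zeros \cite{dB}, which suggests the following.

\medskip
\noindent\textbf{Question.} Is $b_P\le0$ for $P(x)=x^{2n}$?

\appendix
\section{Inequalities on the contour}

Let $(\zeta_0,x_0)$ belong to the compact set
\[
\{\zeta_0\ge1,\ x_0\ge0,\ \zeta_0+x_0\le2\}\cup\{\zeta_0=1,\ -1\le x_0\le0\}.
\]
Put $y=\zeta_0+x_0$, $x=y-\zeta$, $W=V(\zeta)-V(x)$ and $I=V(\zeta_0)-V(\max(x_0,0))$. Note that $I\ge V(1)$. Let $T=\tan(\pi/2n)$, so that $T^2\le1/n$.

\begin{lemma}\label{contour}
Let $\eps$ be small. On the segment $\zeta=\zeta_0+i\tau$, $|\tau|\le\zeta_0T$, we have
\[
\Re(W-x^2)\le I-c|x|^2,\qquad\text{and}\quad\Re W\le I-c(\zeta_0-x_0)\tau^2\ \text{ if }x_0\ge0.
\]
On the rays $\zeta=a(1\pm iT)$, $a\ge\zeta_0$, we have
\[
\Re(W-x^2)\le I-c|\zeta|^2,\qquad\text{and}\quad\Re W\le I-c(\zeta_0-x_0)\ \text{ if }x_0\ge0.
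\]
\end{lemma}

\begin{proof}
We compute with $\eps=0$ and $\Im\zeta\ge0$, and indicate each time why the bound is stable.

\emph{The segment.} Put $f(a)=\Re(a+i\tau)^{2n}-a^{2n}$. We first show that
\begin{equation}\label{f}
f(a)\le-\tfrac{8n}3a^{2n-2}\tau^2\qquad(\tau\le aT).
\end{equation}
We may take $a=1$. For $n=3$, $-f(1)=15\tau^2-15\tau^4+\tau^6\ge10\tau^2$. For $n\ge4$ we have $2/T^2\ge8n/3$, so it suffices to prove $f(1)\le-2\tau^2/T^2$. Let $\theta=\arctan\tau$. If $\theta\le\pi/4n$, then
\[
\Re(1+i\tau)^{2n}=\prod_{j=1}^n\Bigl(1-\tau^2\cot^2\frac{(2j-1)\pi}{4n}\Bigr)\le1-\tau^2\cot^2\frac\pi{4n}\le1-\frac{4\tau^2}{T^2}.
\]
Otherwise $\Re(1+i\tau)^{2n}\le\cos2n\theta\le1-2(2n\theta/\pi)^2\le1-2\tau^2/T^2$. This proves \eqref{f}.

Let $x_0\ge0$, so that $\Re W-I=(f(\zeta_0)-f(x_0))/2n$. For $k\ge5$ and $0<k\theta\le3\pi/2$ we have $\cos k\theta<\cos^k\theta$. Hence $f'(a)<0$ when $0<\arg(a+i\tau)\le3\kappa\pi/2$. If $\arg(x_0+i\tau)$ is larger than this, then
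\[
|x|\le\frac\tau{\sin(3\kappa\pi/2)}\le\min\Bigl(\frac34\zeta_0,\frac{2n-1}3\tau\Bigr),
\]
and $f(x_0)\ge-2|x|^{2n}\ge-2\zeta_0^{2n-2}\tau^2>f(\zeta_0)$. So the polynomial $(I-\Re W)/((\zeta_0-x_0)\tau^2)$ is positive on the whole parameter set. This includes $x_0=\zeta_0$, by the sign of $f'$, and $\tau=0$, by direct computation. By compactness it stays bounded below for small $\eps$. This is the second inequality.

The first inequality follows from the second when $\tau\le x_0$, since $x_0^2-\tau^2$ is bounded below when $\zeta_0-x_0$ is small. When $0\le x_0\le\tau$, we have $f(x_0)\ge-(2^n+1)\tau^{2n}\ge-\zeta_0^{2n-2}\tau^2$, and \eqref{f} gives
\[
\Re(W-x^2)-I\le-\tau^2/6-x_0^2 .
\]
When $x_0\le0$, we have $|x|^2\le1+1/n$, and \eqref{f} gives
\[
\Re(W-x^2)-I\le-\frac{\tau^2}3-\frac{x_0^2}2+\frac{|x|^{2n}}{2n}\le-\Bigl(\frac13-\frac8{27}\Bigr)|x|^2 .
\]
The perturbation changes these quantities by $O(\eps|x|^2)$.

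\emph{The ray.} Here $\zeta^{2n}=-|\zeta|^{2n}$ and $|\zeta|^2-|x|^2=2y(a-y/2)\ge0$. Therefore
\[
\Re W\le-\frac{|\zeta|^{2n}-|x|^{2n}}{2n}-y(a-y/2).
\]
If $x_0\ge0$, then $I\ge-y(a-y/2)$, and so $\Re W-I\le-(a-y/2)|\zeta|^{2n-2}/n$. The perturbation is $O(\eps)$ times this bound, because $\Re W$ vanishes on the line $\Re\zeta=y/2$ for every even real $V$. As $a-y/2\ge(\zeta_0-x_0)/2$, the last inequality of the lemma follows.

For large $|\zeta|$, the remaining inequality follows from \eqref{far}. By compactness it suffices to prove $\Re(W-x^2)<V(1)=\frac1{2n}-\frac12$ for $\eps=0$. We have
\[
\Re(W-x^2)\le-\frac{|\zeta|^{2n}-|x|^{2n}}{2n}-\frac{a^2(1-T^2)}2-\frac{\Re x^2}2 .
\]
If $\Re x^2\ge0$, the middle term is at most $V(1)$. The other two are nonpositive, and they do not both vanish, since $|x|=|\zeta|$ implies $\Re x^2=\Re\zeta^2>0$. If $\Re x^2<0$, then $|x|^2\le2a^2T^2$ and $|\zeta|^{2n}-|x|^{2n}>a^{2n}$. The right side is then less than $-\frac1{2n}-\frac12+T^2\le V(1)$.
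\end{proof}

\end{document}
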